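\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wid}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Small Overlap Monoids under $C(3)$]{Small Overlap Monoids under $C(3)$: Rational Word Problems and Automatic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kambites proved that the word problem of a finite $C(4)$ presentation is a deterministic rational relation. We extend this theorem into the class $C(3)$. We show that a $C(3)$ word problem is deterministic rational whenever it is rational, and that the monoid is then biautomatic. In particular $C(4)$ monoids are automatic, which answers a question of Weiss. We introduce \emph{tame} presentations, which include all $C(4)$ presentations and all $C(3)$ presentations of cancellative monoids. Their word problem is deterministic rational if and only if the relations cannot tile the plane by hexagons. When no relation word is repeated, this condition is decidable, and says exactly that the monoid contains no copy of $\N \times \N$. We also prove that every cancellative $C(3)$ monoid is automatic. Tameness cannot be omitted: we construct a $C(3)$ monoid which has no such tiling and whose word problem is PSPACE-complete.
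\end{abstract}

\section{Introduction}

Small overlap conditions restrict the extent to which the defining relations of a monoid can share factors. They were introduced by Remmers \cite{Remmers71,Remmers80}, who showed that $C(3)$ suffices for a solvable word problem; his algorithm takes exponential time (see \cite{Higgins92,MT}). Under $C(4)$ much more is true. Kambites solved the word problem in linear time \cite{K1}, proved that it is a deterministic rational relation and hence that the monoid is asynchronous automatic \cite{K2}, and later extended these results to presentations with repeated relation words \cite{KNote}. Mitchell and Tsalakou \cite{MT} gave a practical normal form algorithm. Weiss \cite{Weiss} proved automaticity for certain cancellative $C(3)$ presentations, in which each relation requires at least seven pieces in total, and asked whether every $C(4)$ semigroup is automatic.

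In this paper we investigate how far the theorem of \cite{K2} extends below $C(4)$. We call a $C(3)$ presentation \emph{tame} if, roughly speaking, each relation either satisfies $C(4)$ or has sides which begin with different letters and end with different letters. Every $C(4)$ presentation is tame, and so is every $C(3)$ presentation of a cancellative monoid. Our main result (Theorem~\ref{thm_main}) is that a tame presentation has deterministic rational word problem if and only if it admits no \emph{honeycomb}, a tiling of the plane by hexagons labelled with relations. A $C(4)$ presentation has no honeycomb, so this contains the theorems of \cite{K2,KNote}. If no relation word is repeated, which is the convention of \cite{K2}, then a honeycomb exists exactly when the monoid contains a free commutative submonoid of rank two, and this is decidable (Theorem~\ref{thm_torus}).

Along the way we show that, for every $C(3)$ presentation, rationality of the word problem already implies determinism (Theorem~\ref{thm_sync}). The method also shows that $C(4)$ monoids are biautomatic, answering the question of Weiss, and that all cancellative $C(3)$ monoids are automatic. One might hope to remove tameness from the main result, or at least to solve every $C(3)$ word problem in polynomial time. We show that the first is impossible, and that the second is impossible unless $\mathrm{P} = \mathrm{PSPACE}$ (Theorem~\ref{thm_pspace}).

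The honeycomb criterion is analogous to the characterisation of hyperbolic small cancellation groups by Ivanov and Schupp \cite{IS}, and the hexagonal shape of $C(3)$ diagrams goes back to Remmers. Our arguments, however, work directly with words and use no diagrams.

The remainder of the paper has seven sections. Section~\ref{sec_prelim} fixes terminology. Section~\ref{sec_sync} introduces an invariant which synchronises equivalent words, and Section~\ref{sec_ladders} describes how the beginning of a word can be rewritten. Section~\ref{sec_main} proves the main theorem, and Section~\ref{sec_torus} its algebraic form. Section~\ref{sec_wild} contains the PSPACE-complete example. Section~\ref{sec_cons} collects the consequences for automatic structures and normal forms.

\section{Preliminaries}\label{sec_prelim}

All presentations are finite. Fix a monoid presentation with alphabet $A$, presenting a monoid $M$. We write $\epsilon$ for the empty word, and $u \equiv v$ when $u, v \in A^*$ represent the same element. The \emph{word problem} is the relation $W = \{(u,v) \mid u \equiv v\}$. A word $p$ is a \emph{possible prefix} of $w$ if $w \equiv px$ for some $x$; possible suffixes are defined dually.

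A \emph{relation word} is a side of a defining relation. The defining relations generate an equivalence relation on the set of relation words. We refer to its classes simply as \emph{classes}, and call members of the same class \emph{complements}. A \emph{step} is a replacement $pRq \to pR'q$, where $R'$ is a complement of $R$ other than $R$, and its \emph{position} is $|p|$. A \emph{derivation} is a sequence of steps. Derivations can be reversed, and $u \equiv v$ exactly when there is one from $u$ to $v$.

A \emph{piece} is a word which occurs in two different relation words, or in two different places in one relation word; $\epsilon$ is always a piece. Factors of pieces are pieces. The presentation satisfies $C(m)$ if no relation word is a product of fewer than $m$ pieces. This is the definition of Remmers. If moreover no word appears twice among the sides of the relations, the presentation is \emph{strongly} $C(m)$; this is the condition called $C(m)$ in \cite{K1,K2}.

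\emph{From now on every presentation satisfies $C(3)$.} As in \cite{K1}, each relation word factorises as $R = X_R Y_R Z_R$, where $X_R$ and $Z_R$ are its longest prefix and suffix which are pieces, and $Y_R \neq \epsilon$. A \emph{head} is a proper prefix of a relation word which is not a piece, and a \emph{tail} is a proper suffix of a relation word which is not a piece. We use the following facts constantly.
\begin{itemize}
\item A head, tail or relation word has exactly one occurrence in the set of relation words. Hence no head contains a tail, no tail contains a head, and neither contains a relation word. Also, a word has at most one tail as a prefix and at most one head as a suffix.
\item Suppose $\alpha\beta$ is a relation word. If $\alpha$ is a non-empty piece then $\beta$ is a tail, and if $\beta$ is a non-empty piece then $\alpha$ is a head.
\end{itemize}

A relation between free monoids is \emph{rational} if it is accepted by a finite transducer. Rational relations are effectively closed under union, composition, inversion, reversal, and intersection with a product of regular languages \cite{Berstel}. A relation is \emph{deterministic rational} if it is accepted by a deterministic 2-tape finite automaton with end-markers, and \emph{reverse deterministic rational} if this is true after all words are reversed. A monoid is \emph{rational} \cite{Sak} if, over some finite generating set, there is a rational function sending each word to a representative which depends only on the element it represents.

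A relation is \emph{synchronous} if it becomes a regular language of pairs of letters when the shorter word of each pair is padded on the right. We need the following theorem of Frougny and Sakarovitch \cite{FS}, whose length-preserving case is due to Eilenberg and Sch\"utzenberger: \emph{a rational relation in which the lengths of related words differ by a bounded amount is, effectively, synchronous.} By reversal, the same holds for padding on the left.

\section{Synchronising the Word Problem}\label{sec_sync}

Let $F$ consist of the letters of $A$ together with all non-empty factors of relation words, and let $\ell$ be the greatest length of a word in $F$. The \emph{width} $\wid{w}$ is the least number of elements of $F$ with product $w$. Then $\wid{w} \leq |w| \leq \ell \wid{w}$, and passing to a factor cannot increase width. Enlarging the generating set in this manner is a familiar device in small cancellation theory (compare \cite{GS,Weiss}). What matters here is that width is an exact invariant, which sharpens the bound of Remmers on the lengths of equivalent words.

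\begin{lemma}\label{lem_width}
If $R$ is a relation word and $h$ is a head, then for all words $p$ and $q$,
\[ \wid{pRq} = \wid{p} + 1 + \wid{q} \qquad \text{and} \qquad \wid{ph} = \wid{p} + 1. \]
In particular, equivalent words have the same width.
\end{lemma}
\begin{proof}
In each case $\leq$ is clear. Let $pRq = g_1 \cdots g_n$ with $g_i \in F$, and suppose no $g_i$ lies within $R$. No $g_i$ properly contains $R$, so $R = \alpha\beta$, where $\alpha$ is a proper suffix of some $g_i$ and $\beta$ is a proper prefix of $g_{i+1}$. Then $\alpha$ and $\beta$ are pieces, contradicting $C(3)$. So some $g_i$ lies within $R$, giving $\wid{p} \leq i-1$ and $\wid{q} \leq n-i$.

In a factorisation of $ph$, the last factor cannot properly contain $h$, because $h$ occurs in relation words only as a prefix. So it lies within $h$, and the other factors cover $p$.
\end{proof}

Factorise $w$ greedily, by repeatedly removing the longest prefix which lies in $F$. The resulting word $\gamma(w)$ over the alphabet $F$ is the \emph{code} of $w$. Since $F$ is closed under non-empty factors, the first $k$ entries of the code multiply to the longest prefix of $w$ of width at most $k$. Thus the code has $\wid{w}$ entries. It can be computed from left to right by a deterministic transducer which looks one letter ahead.

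\begin{theorem}\label{thm_sync}
For a $C(3)$ presentation the following are equivalent:
\begin{itemize}
\item[(i)] the word problem is a rational relation;
\item[(ii)] the word problem is deterministic rational;
\item[(iii)] the word problem is reverse deterministic rational;
\item[(iv)] the monoid presented is rational.
\end{itemize}
Deterministic automata for \textup{(ii)} and \textup{(iii)} can be computed from a transducer for \textup{(i)}.
\end{theorem}
\begin{proof}
Each of (ii) and (iii) implies (i). So does (iv), since $W$ is then the kernel of a morphism followed by a rational function.

Suppose (i) holds. The relation $\{(\gamma(u),\gamma(v)) \mid u \equiv v\}$ is rational, and by Lemma~\ref{lem_width} it preserves length. It is therefore accepted by a deterministic finite automaton over $F \times F$. A deterministic 2-tape automaton can compute one entry of $\gamma(u)$ and one entry of $\gamma(v)$ in turn, holding the letters it has read ahead in its finite control, and pass the pairs to this automaton. This proves (ii), and (iii) follows by applying the argument to the reversed presentation. Finally, the lexicographically least codes of elements form a regular language, and the function sending $u$ to the equivalent word with least code is rational. This proves (iv).
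\end{proof}

The \emph{column} of a step $pRq \to pR'q$ is the number $\wid{p}+1$.

\begin{proposition}\label{prop_columns}
Suppose that any two equivalent words are joined by a derivation with at most $N$ steps in each column. Then $W$ is rational, and a transducer for it can be computed from $N$.
\end{proposition}
\begin{proof}
Give every code a dummy entry $\epsilon$ in place $0$. A \emph{move at $c$} replaces the entries in places $c-1$ and $c$ by two elements of $F \cup \{\epsilon\}$ with equivalent product. Consider a step $pRq \to pR'q$ in column $c$. By Lemma~\ref{lem_width}, the entries up to place $c$ multiply to $pR$ before the step and to $pR'$ after it, while those up to place $c-2$ depend only on $p$. So the step acts on the code as a move at $c$.

A finite automaton reads $\gamma(u)$ and $\gamma(v)$ in parallel. For each place it guesses a list of at most $2N$ successive changes leading from the entry of $\gamma(u)$ to that of $\gamma(v)$, each marked as shared with the left or the right neighbour. It checks that the changes shared by adjacent places pair off, in order, to form moves. Every pair in $W$ is accepted.

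Conversely, accepted lists can be merged into a single sequence of moves. Indeed, once the moves at $1, \dots, c$ have been ordered, those at $c+1$ can be inserted, since they need only be ordered relative to one another and to the moves at $c$. So accepted pairs lie in $W$.
\end{proof}

\section{Ladders}\label{sec_ladders}

We next study which prefixes a word can acquire. The first lemma is a combinatorial counterpart of restrictions on $C(3)$ diagrams found by Remmers (see also \cite{Shideler}). The second is a $C(3)$ version of a principle used for $C(4)$ in \cite{K1}.

\begin{lemma}\label{lem_tail}
A word beginning with a tail has no relation word as a possible prefix.
\end{lemma}
\begin{proof}
Suppose otherwise, and among all derivations from a word $tx$ to a word $Ry$, with $t$ a tail and $R$ a relation word, choose a shortest. Neither of $t$ and $R$ is a prefix of the other, so the least position $i$ of a step is smaller than both $|t|$ and $|R|$. By minimality, $i > 0$. Let $p$ be the common prefix of $t$ and $R$ of length $i$, and write $R = pq$. Then $p$ is a piece, so $q$ is a tail. Delete $p$ from every word of the derivation. The portion following a step at position $i$ becomes a shorter derivation between a word beginning with a relation word and $qy$, a contradiction.
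\end{proof}

\begin{lemma}\label{lem_initial}
Let $R$ be a relation word. In a derivation starting from $Rx$, the first step at position $0$, if there is one, rewrites $R$. If $R$ is a possible prefix of $w$, then every element of $F$ which is a possible prefix of $w$ is a prefix of a complement of $R$.
\end{lemma}
\begin{proof}
Consider the steps which precede the first step at position $0$, and let $i$ be the least of their positions. If $i < |X_R Y_R|$, then deleting the first $i$ letters from each word contradicts Lemma~\ref{lem_tail}. So these steps preserve the prefix $X_R Y_R$. This prefix is not a piece, so a word which has it can begin with no relation word except $R$. This proves the first claim.

By induction, every word equivalent to $Rx$ begins with $X_S Y_S$ for some complement $S$ of $R$. If such a word also begins with $g \in F$, then either $g$ is a prefix of $X_S Y_S$, or $g$ begins with this non-piece. In both cases $g$ is a prefix of $S$.
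\end{proof}

A \emph{ladder} is a non-empty sequence of pairs $(R_1, \ol{R}_1), \dots, (R_k, \ol{R}_k)$ of complementary relation words, called its \emph{cells}, together with factorisations
\[ R_i = h_i \beta_i, \qquad \ol{R}_{i+1} = \beta_i t_{i+1} \qquad (1 \leq i < k), \]
in which $h_i$ and $\beta_i$ are non-empty. Each $\beta_i$ is then a piece, so $h_i$ is a head and $t_{i+1}$ is a tail. Put $t_1 = \ol{R}_1$. The \emph{top} of the ladder is $h_1 \cdots h_{k-1} R_k$, and its \emph{bottom} is $t_1 t_2 \cdots t_k$. Rewriting $R_k, R_{k-1}, \dots, R_1$ in turn takes the top to the bottom; we call this \emph{applying} the ladder. The ladder is \emph{reduced} if $R_i \neq \ol{R}_i$ for all $i$. The tops of the ladders with a given $\ol{R}_1$ form a regular language, and the pairs (top, bottom) form a rational relation.

\begin{lemma}\label{lem_ladder}
If a relation word $S$ is a possible prefix of $w$, then $w$ begins with the top of a ladder in which $\ol{R}_1 = S$ and $R_i \neq \ol{R}_i$ for $i \geq 2$.
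\end{lemma}
\begin{proof}
We use induction on $|w|$. Follow a derivation from $w$ towards a word beginning with $S$, and stop at the first word $Ry$ which begins with a relation word. By Lemma~\ref{lem_initial}, $R$ is a complement of $S$. If $w$ begins with $R$, the single cell $(R,S)$ will do.

Otherwise the least position $i$ of a step so far satisfies $0 < i < |R|$. Write $R = h\beta$ and $w = hw'$ with $|h| = i$. Both $\beta$ and some relation word are possible prefixes of $w'$. By Lemma~\ref{lem_initial}, $\beta$ is a prefix of a relation word $S'$ which is a possible prefix of $w'$. Induction gives a ladder for $w'$ with first cell $(R', S')$, and we place $(R,S)$ in front of it. The word $w'$ begins with a prefix of $R'$ which is not a piece. If $R' = S'$, then $w'$ would therefore begin with the piece $\beta$, and $w$ would begin with $R$. So $R' \neq S'$.
\end{proof}

\begin{lemma}\label{lem_prefix}
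A word $z \in F$ is a possible prefix of $w$ if and only if either $z$ is a prefix of $w$, or $w$ begins with a word $p$ followed by the top of a ladder such that $z$ is a prefix of $p\ol{R}_1$. In particular, the words having $z$ as a possible prefix form an effectively computable regular language.
\end{lemma}
\begin{proof}
Sufficiency is clear. Suppose $w \equiv zy$ but $z$ is not a prefix of $w$. The least position $i$ of a step in a derivation from $w$ to $zy$ is less than $|z|$. Write $w = pw'$ and $z = p\beta$ with $|p| = i$. By Lemma~\ref{lem_initial}, $\beta$ is a prefix of a relation word which is a possible prefix of $w'$. Now apply Lemma~\ref{lem_ladder}.
\end{proof}

\begin{lemma}\label{lem_common}
Let $z$, $X$ and $X'$ be pieces, and suppose $z$ is a possible prefix of both $xX$ and $xX'$. Then $z$ is a possible prefix of $x\beta$ for some common prefix $\beta$ of $X$ and $X'$.
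\end{lemma}
\begin{proof}
We may assume that $z$ is not a possible prefix of $x$. If $x$ is a piece, then $xX$ and $xX'$ contain no relation word, so both begin with $z$, and we take $z = x\beta$.

If $x$ is not a piece, then $z$ is a prefix of neither $xX$ nor $xX'$. Lemma~\ref{lem_prefix} gives a ladder in $xX$ whose top extends beyond $x$. Its last relation word cannot lie within the piece $X$. So it equals $h\beta$, where $\beta$ is a non-empty prefix of $X$ and $h$ is a suffix of $x$, necessarily a head. Moreover $z$ is a possible prefix of $x\beta$. In the same way $xX'$ gives a relation word $h'\beta'$. The heads $h$ and $h'$ are both suffixes of $x$, so $h = h'$, and hence $\beta = \beta'$.
\end{proof}

A class is \emph{separated} if any two distinct members begin with different letters and end with different letters. A presentation is \emph{separated} if all its classes are. Part (i) of the next lemma is known for $C(4)$ presentations \cite{KUniform}, and for strongly $C(3)$ presentations it follows from an embedding theorem of Guba \cite{Guba}.

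\begin{lemma}\label{lem_separated}
\textup{(i)} The monoid is cancellative if and only if the presentation is separated.

\textup{(ii)} In a separated presentation, the bottom of a reduced ladder contains no occurrence of a relation word other than the initial $\ol{R}_1$.
\end{lemma}
\begin{proof}
(i) If $ar$ and $ar'$ are distinct complements, with $a \in A$, then $r \not\equiv r'$, because $r$ contains no relation word. With the dual statement, this shows that cancellativity implies separation.

For the converse, we show by induction on $n$ that a derivation of length $n$ from $pu$ to $pv$ yields one of length at most $n$ from $u$ to $v$. It suffices to treat a letter $p$. If no step has position $0$, delete $p$ throughout. Otherwise there are at least two steps at position $0$, since each changes the first letter. By Lemma~\ref{lem_initial}, two successive such steps have the form
\[ Rx \to R'x \to^* R'y \to R''y. \]
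By induction we can pass from $x$ to $y$ in no more steps than the middle portion takes. So $Rx \to^* Ry \to R''y$ is shorter (omit the last step if $R'' = R$), and induction applies. Right cancellation is dual.

(ii) Suppose a relation word $S$ occurs at a positive position. It cannot lie within a single $t_i$. If it contains some $t_i$ with $i \geq 2$, then it is $\ol{R}_i = \beta_{i-1} t_i$, ending at the end of $t_i$. This forces $\ol{R}_{i-1}$ and $R_{i-1}$ to end with the same letter, which is impossible. Otherwise $S$ is a proper suffix of some $t_i$ followed by a proper prefix of $t_{i+1}$, and so is a product of two pieces.
\end{proof}

For the rest of this section the presentation is separated. In a reduced ladder, $R_{i+1}$ and $\beta_i$ then begin with different letters. Consequently a reduced ladder whose top begins a given word is determined by the first letter of $\ol{R}_1$, and can be read off from left to right:
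\begin{itemize}
\item $R_i$ is the only relation word which shares a non-piece prefix with the remaining input;
\item $\ol{R}_i$ is the complement of $R_i$ with the required first letter;
\item the ladder stops if the remaining input begins with $R_i$, and otherwise $h_i$ is their longest common prefix.
\end{itemize}

Given $u \equiv v$, we define the \emph{standard derivation} from $u$ to $v$, in the spirit of subword reversing \cite{Dehornoy}. Suppose the current word is $pw$, and $v = pv'$, where $w$ and $v'$ begin with different letters. By cancellativity $w \equiv v'$, and a derivation between these words has a step at position $0$. By Lemmas~\ref{lem_initial} and~\ref{lem_ladder}, $w$ begins with the top of a reduced ladder whose bottom has the same first letter as $v'$. Apply this ladder and repeat. Each ladder lengthens the common prefix. By cancellativity no word is equivalent to one of its proper prefixes, so the process ends at $v$.

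The cell $(R_i, \ol{R}_i)$ of this ladder \emph{starts} at the end of $p h_1 \cdots h_{i-1}$. By Lemma~\ref{lem_width} it is applied in column $\wid{p} + i$. Thus each ladder occupies an interval of columns, using each once.

\begin{lemma}\label{lem_stack}
Let $\Lambda$ and $\Lambda'$ be successive ladders of a standard derivation, occupying the intervals $[a,b]$ and $[a',b']$. Then $a' > a$ and $b' > b$. If $a' \leq b$, then for each $c \in [a'-1,b]$, the cell of $\Lambda'$ in column $c+1$ starts strictly inside the word $t_i$ belonging to the cell of $\Lambda$ in column $c$.
\end{lemma}
\begin{proof}
After $\Lambda$ is applied, the current word begins with $p t_1 \cdots t_k$. The top of $\Lambda'$ starts strictly after $p$, and consists of heads followed by a relation word. Call these its \emph{segments}.

No segment lies within a $t_i$, and none starts exactly at the beginning of a tail $t_i$. Suppose a segment starts strictly inside $t_i$, with $i < k$. If it were the final relation word, it would by Lemma~\ref{lem_separated}(ii) extend beyond $t_k$. It would then contain the tail $t_{i+1}$ other than as a suffix, which is impossible. So it is a head. As it cannot contain $t_{i+1}$, it ends strictly inside $t_{i+1}$, where the next cell starts.

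It remains to compute columns. For each $i$ we have $p t_1 \cdots t_i \equiv p h_1 \cdots h_{i-1} R_i$. Suppose a cell starts after a non-empty proper prefix $H$ of $t_i$. If $i \geq 2$, then Lemma~\ref{lem_width} gives $\wid{p t_1 \cdots t_{i-1} H} = \wid{p} + i$. If $i = 1$, the rest of $t_1$ is a prefix of a relation word and hence a piece; so $H$ is a head and the same formula holds. The cell is therefore in column $\wid{p} + i + 1$. A cell starting at or after the end of $t_k$ is in column at least $\wid{p} + k + 1 = b + 1$. All the claims follow.
\end{proof}

\section{Automata for the Word Problem in Tame Monoids}\label{sec_main}

A class is \emph{rigid} if none of its members is a product of three pieces. A $C(3)$ presentation is \emph{tame} if each class is rigid or separated. In a $C(4)$ presentation every class is rigid. By Lemma~\ref{lem_separated}, in a $C(3)$ presentation of a cancellative monoid every class is separated.

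Put $e = (1,0)$ and $f = (0,1)$. A \emph{honeycomb} assigns to each site $s \in \Z^2$ a \emph{label} $(H_s, U_s, D_s)$ of non-empty words, in such a way that
\[ T_s = U_s H_{s+e} D_{s+e} \qquad \text{and} \qquad B_s = D_s H_{s+f} U_{s+f} \]
are always complementary relation words which begin with different letters and end with different letters. One should picture $T_s$ and $B_s$ as the top and bottom of a hexagon, with edges $U$, $H$ and $D$ pointing up, horizontally and down.

The word $H_s$ occurs in $T_{s-e}$ and in $B_{s-f}$, followed by different letters. Each of $U_s$ and $D_s$ is both a prefix and a proper suffix of a relation word. So all three are pieces. Hence honeycombs involve no rigid classes, the words $U_s H_{s+e}$ and $D_s H_{s+f}$ are heads, and the words $H_s U_s$ and $H_s D_s$ are tails.

An \emph{$N$-patch} is a labelling of an $N \times N$ square of sites, by words of length at most $\ell$, which satisfies the honeycomb condition wherever it makes sense. By compactness, a honeycomb exists if and only if there are $N$-patches for all $N$.

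\begin{theorem}\label{thm_main}
The word problem of a tame presentation is deterministic rational if and only if the presentation has no honeycomb. In that case it is also reverse deterministic rational, and 2-tape deterministic automata for it and its reverse can be computed from the presentation.
\end{theorem}

For example, $\langle a,b,c,d \mid aab = bba, \ aca = ada \rangle$ is tame, but is neither $C(4)$ nor cancellative. Its non-empty pieces are $a$ and $b$, and neither is the middle letter of two relation words, so it has no honeycomb and the theorem gives a deterministic automaton. On the other hand, $\langle a,b,c \mid abc = cba \rangle$ has the honeycomb with constant label $(b,a,c)$.

We treat separated presentations first. Given a honeycomb, define
\[ P_n(s) = \prod_{i=0}^{n-1} U_{s+ie} H_{s+(i+1)e}, \qquad Q_n(s) = \prod_{j=0}^{n-1} D_{s+jf} H_{s+(j+1)f}. \]
These words have width $n$, by Lemma~\ref{lem_width}. For $m,n \geq 1$, replace $T_s$ by $B_s$ at the sites of an $m \times n$ rectangle, row by row, and from right to left within each row. This gives
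\begin{equation}\label{eq_rect}
P_m(0) \, Q_n(me) \equiv Q_n(0) \, P_m(nf),
\end{equation}
by a derivation which overwrites every letter on the left except those of the final factor $H_{me+nf}$.

\begin{proposition}\label{prop_separated}
Suppose the presentation is separated.
\begin{itemize}
\item[(i)] If it has no honeycomb, then $W$ is effectively rational.
\item[(ii)] In any honeycomb, $P_n(0)x \equiv Q_n(0)y$ implies $\wid{P_n(0)x} \geq 2n-1$. Consequently no rational relation contained in $W$ includes all the pairs \eqref{eq_rect} with $m = n$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Suppose a column $c$ is used by $N$ ladders of a standard derivation. By Lemma~\ref{lem_stack} these ladders are consecutive; number them $0, \dots, N-1$. Their endpoints increase strictly, so ladder $j$ occupies at least the columns from $c - (N-1-j)$ to $c + j$. Assign the cell of ladder $j$ in column $c'$ to the site $(c'-j, j)$. We obtain a cell at each site of an $N \times N$ square. Write $R_s$, $\ol{R}_s$, $\beta_s$ and $t_s$ for the words belonging to the cell at $s$.

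The cell at $s+e$ follows the cell at $s$ in its ladder. By Lemma~\ref{lem_stack}, the cell at $s+f$ starts strictly inside $t_s$. Split $t_s = H_{s+f} U_{s+f}$ at this point, and put $D_{s+e} = \beta_s$. Then, away from the boundary of the square,
\[ R_s = U_s H_{s+e} D_{s+e} \qquad \text{and} \qquad \ol{R}_s = D_s H_{s+f} U_{s+f}. \]
These are distinct members of a separated class, so we have an $(N-2)$-patch.

If there is no honeycomb, we can find by search a size for which there is no patch. This bounds $N$, and Proposition~\ref{prop_columns} applies.

(ii) Follow the standard derivation from $P_n(0)x$ to $Q_n(0)y$. Suppose that, after a common prefix, the current word continues with $P_{n-j}(jf)$ and the target with $Q_{n-j}(jf)$, where $j < n$. These begin with different letters, so a ladder is applied here. Reading it off from left to right, we find that its first $n-j$ cells are $(T_s,B_s)$ for $s = jf + ie$ with $0 \leq i < n-j$. Its bottom therefore begins with
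\[ D_{jf} H_{(j+1)f} \, P_{n-j-1}((j+1)f), \]
and the situation recurs with $j+1$ in place of $j$.

So at least $n$ ladders are applied, and the first reaches column $n$. By Lemma~\ref{lem_stack}, the $n$th reaches column $2n-1$. No column exceeds the width of the word, which proves the inequality.

Now suppose a transducer with $k$ states, reading at most one letter per edge, accepts only pairs in $W$, and accepts \eqref{eq_rect} for some $m = n > k+1$. Follow an accepting path until both $P_n(0)$ and $Q_n(0)$ have just been read, and then take a shortest path to a terminal state. This gives $P_n(0)x \equiv Q_n(0)y$ with $|x| \leq k$ or $|y| \leq k$. The common width is then at most $n + k < 2n-1$, a contradiction.
\end{proof}

For the rest of this section the presentation is tame. Call a relation word \emph{rigid} if its class is. Form a second presentation with the same relation words, by replacing the relations of each rigid class with trivial relations $S = S$. It is separated, and has the same pieces and the same honeycombs. We write $\equiv_0$ for its word problem, and $M_0$ for the cancellative monoid it presents.

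If $S$ is rigid then $Y_S$ is not a piece. An occurrence of $Y_S$ in a word $xY_Sy$ is called \emph{live} if $X_S$ is a possible suffix of $x$ and $Z_S$ is a possible prefix of $y$, both with respect to $\equiv$. By Lemma~\ref{lem_prefix} and its dual, there is a computable rational function which marks the live occurrences in a word.

\begin{lemma}\label{lem_live}
The only occurrence of a relation word which can overlap a live $Y_S$ is an occurrence of $S$ having it as middle factor. Every step induces a bijection between the live occurrences before and after it. Distinct live occurrences are disjoint.
\end{lemma}
\begin{proof}
Let $Y_S$ be live in $xY_Sy$. A relation word containing $Y_S$ must be $S$, in the stated place. Suppose a relation word starts strictly inside $Y_S$, at the beginning of a suffix $y'$ of $Y_S$. Then $y'y$ begins with a relation word, and has the tail $y'Z_S$ as a possible prefix, contradicting Lemma~\ref{lem_tail}. Dually, no relation word ends strictly inside $Y_S$.

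So a step either takes place within $x$ or $y$, leaving $Y_S$ live, or replaces $S$ by a complement $S'$, producing a live $Y_{S'}$. Steps are reversible, so this is a bijection.

If another live occurrence $Y_T$ overlapped $Y_S$, we could rewrite $x$ and $y$ until $S$ appears. These steps avoid $Y_S$, so none of them rewrites $T$ around $Y_T$. Thus $Y_T$ would remain live and be overlapped by $S$, contrary to the first claim.
\end{proof}

Cut a word at its live occurrences:
\[ u = w_0 Y_{S_1} w_1 \cdots Y_{S_m} w_m. \]
Its \emph{triples} are $(S_i, w_i, S_{i+1})$ for $0 \leq i \leq m$. Here $S_0 = S_{m+1}$ is a dummy symbol, whose $X$, $Y$ and $Z$ are empty and which has no other complement. Let $\approx$ be the equivalence relation on triples generated by the following moves, in which $S'$ and $T'$ are complements of $S$ and $T$:
\begin{itemize}
\item[(0)] $(S,w,T) \to (S,w',T)$, where $w \equiv_0 w'$;
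\item[(L)] $(S, Z_S y, T) \to (S', Z_{S'} y, T)$;
\item[(R)] $(S, x X_T, T) \to (S, x X_{T'}, T')$.
\end{itemize}

\begin{lemma}\label{lem_triples}
We have $u \equiv v$ if and only if $u$ and $v$ have the same number of triples and corresponding triples are related by $\approx$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_live}, a step either changes one triple by a move (0), or changes two adjacent triples by moves (R) and (L). This proves necessity.

For sufficiency, use tildes for the data belonging to $v$. Each move preserves the element of $M$ represented by $X_S Y_S w Y_T Z_T$. Put
\[ u_i = w_0 Y_{S_1} \cdots w_i Y_{S_{i+1}} Z_{S_{i+1}}, \]
and define $v_i$ similarly. Then $u_0 \equiv v_0$, while $u_m = u$ and $v_m = v$. We show by induction that $u_i \equiv v_i$.

For $i \geq 1$, write $S = S_i$ and $u_i = x Y_S y$, where $y = w_i Y_{S_{i+1}} Z_{S_{i+1}}$. Write $v_i = \tilde{x} Y_{\tilde{S}} \tilde{y}$ in the same way. The inductive hypothesis and the hypothesis on the $i$th triples give
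\[ x Y_S Z_S \equiv \tilde{x} Y_{\tilde{S}} Z_{\tilde{S}} \qquad \text{and} \qquad X_S Y_S y \equiv X_{\tilde{S}} Y_{\tilde{S}} \tilde{y}. \]
By liveness, $\tilde{x} \equiv x' X_{\tilde{S}}$ for some $x'$.

Also $y \equiv Z_S y'$ for some $y'$. To see this, rewrite the parts of $u$ on either side of $Y_S$ until $S$ appears. The $i$th triple changes only by moves (0) and (R). By Lemma~\ref{lem_live}, its middle entry ends up beginning with $Z_S$. The same moves can be performed on $y$.

Since $S$ and $\tilde{S}$ are complements, we conclude that
\[ u_i \equiv x Y_S Z_S y' \equiv x' \tilde{S} y' \equiv x' S y' \equiv x' X_S Y_S y \equiv x' X_{\tilde{S}} Y_{\tilde{S}} \tilde{y} \equiv v_i. \qedhere \]
\end{proof}

\begin{lemma}\label{lem_moves}
Let $k$ be the greatest size of a class. Two triples related by $\approx$ are joined by a sequence containing at most $2k+1$ moves of types \textup{(L)} and \textup{(R)}.
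\end{lemma}
\begin{proof}
Regard the middle entries as elements of $M_0$, and take a shortest sequence of moves (L) and (R). By cancellativity, two consecutive moves of the same type could be merged, so the types alternate. Call $(y,T)$ the \emph{base} of the move (L) displayed above. No two moves (L) in the sequence have the same base, since one could then pass directly from the start of the first to the end of the second.

Successive moves (L) have bases $(y,T)$ and $(y',T')$, where
\[ Z_S y = x X_T \qquad \text{and} \qquad Z_S y' = x X_{T'} \]
in $M_0$, for some $S$ and $x$. Apply Lemma~\ref{lem_common} to the second presentation. It gives factorisations $X_T = \beta\alpha$ and $X_{T'} = \beta\alpha'$, with $x\beta = Z_S z$ for some $z \in M_0$. By cancellativity, $y = z\alpha$ and $y' = z\alpha'$.

Define the \emph{reduction} of a base $(y,T)$ by cancelling, from both entries of $(y, X_T)$, the longest suffix of $X_T$ which is a right divisor of $y$ in $M_0$. By right cancellativity, the reductions of $(y,T)$ and $(y',T')$ are both obtained by performing this operation on $(z,\beta)$. So all the bases in the sequence have the same reduction. A base is determined by its reduction together with $T$, so there are at most $k$ moves (L). The bound follows.
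\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose there is no honeycomb. Then $\equiv_0$ is rational by Proposition~\ref{prop_separated}(i). By Lemma~\ref{lem_moves}, for any fixed outer entries, the relation $\approx$ on middle entries is a finite union of compositions of rational relations, and so is rational. A transducer can compare two marked words triple by triple, guessing the next live occurrences and verifying its guesses as it reaches them. Composing with the marking function and using Lemma~\ref{lem_triples}, we see that $W$ is rational. Each stage is effective, and Theorem~\ref{thm_sync} supplies the deterministic automata.

Now suppose there is a honeycomb. Let $K$ be the set of words with no live occurrence. It is regular, and by Lemma~\ref{lem_live} it is a union of $\equiv$-classes on which $\equiv$ and $\equiv_0$ agree. It is also closed under taking factors.

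Every word $P_m(0)Q_n(me)$ with $m,n \geq 1$ lies in $K$. Indeed, it is a prefix of $P_m(0)Q_{n+1}(me)$, and there all its letters are overwritten in a derivation which uses only non-rigid relation words. Such a derivation cannot touch a live occurrence.

If $W$ were rational, then $W \cap (K \times K)$ would be a rational relation contained in $\equiv_0$ and including all the pairs \eqref{eq_rect}. This contradicts Proposition~\ref{prop_separated}(ii).
\end{proof}

\section{Periodic Honeycombs}\label{sec_torus}

A set of tiles can in general tile the plane without doing so periodically. We now show that this cannot happen for honeycombs when relation words are not repeated.

\begin{proposition}\label{prop_periodic}
If a strongly $C(3)$ presentation has a honeycomb, then it has one which is invariant under translation by $ne$ and by $nf$, for some $n \geq 2$.
\end{proposition}
\begin{proof}
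It suffices to find a honeycomb with one non-zero period. For then, by the usual pigeonhole argument, some two parallel strips in the direction of that period have the same labels, and repeating the region between them gives a doubly periodic honeycomb.

Each relation word has just one other complement, so $T_s$ and $B_s$ determine one another. Each is also determined by any of its heads or tails. Put $G_s = H_s U_s$. When comparing two honeycombs, we use primes for the second.

Suppose that $G_s = G'_s$ and $G_{s+e} = G'_{s+e}$. The heads $U_s H_{s+e}$ and $U'_s H'_{s+e}$ both sit inside the word $G_s G_{s+e}$. If one contains the other, then they start at the same point, and $T_s = T'_s$. They then also end at the same point, namely where $U_s G_{s+e}$ first differs from $T_s$. Otherwise one head both starts and ends before the other. This proves:
\begin{itemize}
\item[($*$)] along a segment $s, s+e, \dots, s+ke$ on which $G = G'$, the sign of $|H| - |H'|$ is constant.
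\end{itemize}
We say that the honeycombs \emph{compete} along the segment if this sign is not zero.

Reversing all words and reflecting $\Z^2$ by $(i,j) \mapsto (-j,-i)$ turns a honeycomb into a honeycomb for the reversed presentation. The new label at the image of $s$ consists of the reverses of $H_s$, $D_{s-f}$ and $U_{s-e}$. It determines, and is determined by, the old label at $s$. So we may use this symmetry freely.

\medskip\noindent
\textbf{Case 1.} \emph{For the presentation or its reverse, there are pairs of honeycombs which compete along arbitrarily long segments.}

By symmetry we may assume this holds for the presentation itself, and that along each segment $H'_s = H_s \delta_s$ and $U_s = \delta_s U'_s$ with $\delta_s \neq \epsilon$. If $s$ and $s+e$ are in the segment, then
\[ T_s = \delta_s \, U'_s H_{s+e} \, D_{s+e}, \qquad T'_s = U'_s H_{s+e} \, \delta_{s+e} D'_{s+e}. \]
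We claim that $\sigma(s+e) = (T_{s+e}, T'_{s+e}, \delta_{s+e})$ determines both $\sigma(s)$ and $D_{s+e}$.

The display shows that $U'_s H_{s+e}$ is a piece. So $\delta_{s+e} D'_{s+e}$ is a tail, and is the unique tail which is a prefix of $\delta_{s+e} B'_{s+e}$. This determines $T'_s$ and the word $U'_s H_{s+e}$. Next, $\delta_s$ is a piece. So $U'_s H_{s+e} D_{s+e}$ is a tail, and is the unique tail which is a prefix of $U'_s H_{s+e} B_{s+e}$. This determines $T_s$, $\delta_s$ and $D_{s+e}$, proving the claim.

There are finitely many possible values of $\sigma$. Hence, apart from a bounded number of sites at the ends of the segment, $\sigma$ is periodic, with a period $p$ depending only on the presentation. Since $B_s = D_s G_{s+f}$, the same is true of $G_{s+f}$. By compactness there is a honeycomb in which $G_{s+pe} = G_s$ for every $s$ on the line $\Z e$.

Apply ($*$) to this honeycomb and its translate by $pe$. The sign of $|H_{s+pe}| - |H_s|$ is constant along the line, and it must be zero because the lengths are bounded. So $H$ and $U$ have period $p$ on the line. Hence so do $T$, $D$ and $B$, and therefore so does $G$ on the next line $\Z e + f$. By induction a half-plane has period $pe$, and compactness gives a honeycomb with this period.

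\medskip\noindent
\textbf{Case 2.} \emph{For some $r \geq 1$, no two honeycombs, for the presentation or for its reverse, compete along more than $r$ sites.}

Say that the site $(i,j)$ has \emph{column} $i+j$ and \emph{depth} $j-i$. The labels at $z-f$ and $z+e-f$ determine $T_{z-f}$, hence $B_{z-f}$, and hence $G_z$. Together with the label at $z+e$, they determine the whole label at $z$. Indeed, the tail $H_{z+e} D_{z+e}$ gives $T_z$ and $U_z$, and hence $H_z$; then $H_z D_z$ is the unique tail which is a prefix of $H_z B_z$.

Suppose two honeycombs agree at depths $d-1$ and $d$ in the columns $a, \dots, b$, where $b = a + 2r + 1$. By the previous paragraph, they agree at depth $d+m$ in the columns $a+m, \dots, b-m$, for every $m \geq 0$. We claim that they agree at depth $d+1$ in all the columns $a, \dots, b$.

By symmetry, it is enough to consider a site $z$ at depth $d+1$ in column $b$. For $0 \leq m \leq r$, the word $G_{z-me}$ is determined by two labels. One is at depth $d+m$ in column $b-m-1$, and the other is at depth $d+m-1$ in column $b-m$. The honeycombs agree at both sites. So $G = G'$ on a segment of $r+1$ sites, along which the honeycombs cannot compete. By ($*$), $H$ and $U$ agree on this segment. In particular the head $U_{z-e} H_z$ agrees, and hence so does $D_z$. This proves the claim.

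Now take any honeycomb and any band of $2r+2$ consecutive columns. The labels of the band at two consecutive depths determine those at all greater depths. Translating the window repeatedly by $f-e$ therefore gives a two-way infinite orbit of a function on a finite set. Such an orbit is periodic, with period at most the size of the set. This size is bounded independently of the band, so some positive multiple of $f-e$ is a period of the whole honeycomb.
\end{proof}

\begin{theorem}\label{thm_torus}
For a tame, strongly $C(3)$ presentation of a monoid $M$, the word problem is deterministic rational if and only if $M$ has no submonoid isomorphic to $\N \times \N$. It is decidable, given such a presentation, whether these conditions hold.
\end{theorem}
\begin{proof}
Suppose that $x$ and $y$ generate a free commutative submonoid of rank two. If $W$ were rational, then pulling it back along a morphism would show that the word problem of $\langle a,b \mid ab = ba \rangle$ is rational. So too would be its restriction $\{(a^m b^n, b^n a^m) \mid m,n \in \N\}$ to $a^*b^* \times b^*a^*$, which is well known not to be.

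Conversely, suppose $W$ is not deterministic rational. By Theorem~\ref{thm_main} and Proposition~\ref{prop_periodic}, there is a honeycomb with periods $ne$ and $nf$, where $n \geq 2$. Put $x = P_n(0)$ and $y = Q_n(0)$. By \eqref{eq_rect} we have $xy \equiv_0 yx$. All the words $x^i y^j$ lie in the set $K$ from the proof of Theorem~\ref{thm_main}, so any equivalence between two of them holds in $M_0$.

By cancellativity and invariance of width, a non-trivial such equivalence would give $x^i \equiv_0 y^i$ for some $i \geq 1$. This says that $P_{in}(0) \equiv_0 Q_{in}(0)$, contradicting the inequality in Proposition~\ref{prop_separated}(ii). So $x$ and $y$ generate a copy of $\N \times \N$.

To decide the conditions, search simultaneously for a size with no patch and for a doubly periodic honeycomb. Exactly one search succeeds.
\end{proof}

\section{Presentations which are not Tame}\label{sec_wild}

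By Lemma~\ref{lem_width}, every word equivalent to $u$ has length at most $\ell|u|$. So, by Savitch's theorem, every $C(3)$ word problem is in PSPACE. We now show that this bound is attained.

We use the following result from \cite[Section~2]{Wrochna}. \emph{There is a finite presentation, on an alphabet $\Sigma$, whose word problem is PSPACE-complete under logarithmic space reductions, and in which every relation has the form $ab = ab'$ or $bc = b'c$ for letters $a,b,b',c$.}

\begin{theorem}\label{thm_pspace}
There is a $C(3)$ presentation which has no honeycomb and whose word problem is PSPACE-complete. In particular, its word problem is not a rational relation.
\end{theorem}
\begin{proof}
Start with the presentation just described, and add new letters $\diamond$ and $\#$. Consider all quadruples $\tau = (a,b,b',c)$, with $a,c \in \Sigma \cup \{\diamond\}$ and $b,b' \in \Sigma$, such that $ab = ab'$ or $bc = b'c$ is one of its relations. For each $\tau$, introduce five new letters $l_\tau$, $r_\tau$, $p_\tau$, $q_\tau$, $z_\tau$ and the five relations
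\begin{gather*}
\# a \# = \# l_\tau z_\tau, \qquad \# c \# = z_\tau r_\tau \#, \qquad \# b \# = \# p_\tau \#, \qquad \# b' \# = \# q_\tau \#, \\
z_\tau p_\tau z_\tau = z_\tau q_\tau z_\tau.
\end{gather*}
The new presentation has just these relations. Every relation word has length three, and no word of length two has two occurrences in the set of relation words. So pieces have length at most one, and $C(3)$ holds.

In a honeycomb, each $H_s$ would be the middle letter of two different relation words, and so would be some $p_\tau$ or $q_\tau$. But complementary relation words with middle letters of this kind begin with the same letter. So there is no honeycomb.

Encode a word $u = b_1 \cdots b_n \in \Sigma^*$ as
\[ \hat{u} = \# \diamond \# \, b_1 \, \# \cdots \# \, b_n \, \# \diamond \#. \]
We claim that $\hat{u} \equiv \hat{v}$ if and only if $u$ and $v$ are equivalent in the original presentation. For each $\tau$ we have
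\[ \# a \# b \# c \# \equiv \# l_\tau z_\tau p_\tau z_\tau r_\tau \# \equiv \# l_\tau z_\tau q_\tau z_\tau r_\tau \# \equiv \# a \# b' \# c \#, \]
so every application of an original relation can be simulated.

For the converse, observe that $\hat{u}$ has the following properties, and that each of the five relations preserves their conjunction.
\begin{itemize}
\item The letters $\#$ and $z_\tau$ occupy exactly the odd-numbered places.
\item Each $l_\tau$ is followed by $z_\tau$, and each $r_\tau$ is preceded by $z_\tau$.
\item Each $z_\tau$ is either preceded by $l_\tau$ or followed by $r_\tau$, but not both.
\end{itemize}
Decode such a word by reading its even-numbered places, interpreting $l_\tau, p_\tau, q_\tau, r_\tau$ as $a, b, b', c$ respectively. The first four relations do not change the decoded word. By the third property, the fifth can be applied only in the context $l_\tau z_\tau p_\tau z_\tau r_\tau$ or $l_\tau z_\tau q_\tau z_\tau r_\tau$. So it exchanges factors $abc$ and $ab'c$ of the decoded word, which is an application of an original relation. This proves the claim, and hence PSPACE-completeness.

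If the word problem were rational, it would by Theorem~\ref{thm_sync} be deterministic rational, and so decidable in logarithmic space. This contradicts the space hierarchy theorem.
\end{proof}

This example repeats relation words. We have not determined the complexity of the word problem for strongly $C(3)$ presentations which are not tame. Nor do we know whether the existence of a honeycomb is decidable when relation words may be repeated.

\section{Consequences}\label{sec_cons}

Recall that $M$ is \emph{automatic} \cite{CRRT} if it has a finite semigroup generating set $B$ and a regular language $L \subseteq B^+$ mapping onto $M$, such that the relation
\[ \{(u,v) \in L \times L \mid ub \equiv v\} \]
is synchronous for every $b \in B \cup \{\epsilon\}$. We call $M$ \emph{biautomatic} if the same $L$ also works for multiplication on the left, and for padding on either side.

\begin{lemma}\label{lem_automatic}
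Let $L_0 \subseteq A^*$ be a regular language of unique representatives for a $C(3)$ monoid $M$. If $\{(u,v) \in L_0 \times L_0 \mid ua \equiv v\}$ is rational for every $a \in A$, then $M$ is automatic. If the corresponding relations for left multiplication are also rational, then $M$ is biautomatic.
\end{lemma}
\begin{proof}
Let $B$ be $F$ together with a symbol for the identity. Let $L = \gamma(L_0)$, with the empty code replaced by that symbol. Multiplication by an element of $F$ is a composition of multiplications by letters, so it gives a rational relation on $L$. It changes width by at most one, so by Lemma~\ref{lem_width} the lengths of related codes differ by at most one. The theorem of Frougny and Sakarovitch now applies.
\end{proof}

\begin{corollary}\label{cor_biautomatic}
Every $C(3)$ monoid with rational word problem is biautomatic. In particular, every $C(4)$ monoid is biautomatic.
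\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm_sync} provides a regular language of unique representatives. The multiplication relations on it are rational because $W$ is. The second statement follows from Theorem~\ref{thm_main}.
\end{proof}

A $C(3)$ semigroup is obtained from the monoid with the same presentation by deleting the identity, whose only representative is $\epsilon$. So our results hold equally for semigroups, and Corollary~\ref{cor_biautomatic} answers the question in \cite{Weiss}.

Order $A$, and call the lexicographically least representative of an element its \emph{lexicographic normal form}. In \cite[Section~5]{K2}, the results of Johnson \cite{Johnson} and Sakarovitch \cite{Sak} are applied to $C(4)$ monoids, and word hyperbolicity is deduced from rationality. Those deductions use only that the word problem is deterministic rational and has finite equivalence classes. So they give the following.

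\begin{corollary}\label{cor_lex}
Suppose $M$ has a tame presentation with no honeycomb. Then its lexicographic normal forms form a regular language and can be computed in linear time. Moreover $M$ is rational and word hyperbolic, and its rational and recognisable subsets coincide.
\end{corollary}

The main theorem of \cite{Weiss} concerns separated, strongly $C(3)$ presentations in which each relation requires at least seven pieces in total. Such presentations have no honeycomb, so both corollaries apply to them. For automaticity, the condition on seven pieces can be dropped altogether.

\begin{corollary}
Every cancellative $C(3)$ monoid is automatic, and its lexicographic normal forms form a regular language.
\end{corollary}
\begin{proof}
Let $L_0$ be the set of lexicographic normal forms. By cancellativity, a word lies outside $L_0$ exactly when one of its suffixes has, as a possible prefix, a letter smaller than its own first letter. So $L_0$ is regular by Lemma~\ref{lem_prefix}.

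Suppose $u,v \in L_0$ and $ua \equiv v$, with $ua \neq v$. Write $ua = pu'$ and $v = pv'$, where $u'$ and $v'$ begin with different letters. The first letter $b$ of $v'$ is the smaller. As in the standard derivation, $u'$ begins with the top of a reduced ladder whose bottom begins with $b$. This top cannot lie within $u$, because $u \in L_0$. So it is the whole of $u'$.

By Lemma~\ref{lem_separated}(ii), the bottom with its first letter removed contains no relation word, and so is equivalent only to itself. Cancelling $b$, we see that $v'$ equals the bottom.

Thus, for $u,v \in L_0$, we have $ua \equiv v$ exactly when $v = ua$ or $v$ is obtained by applying a ladder to a suffix of $ua$. This is a rational condition, and Lemma~\ref{lem_automatic} applies.
\end{proof}

Finally, tameness alone rules out the behaviour of Theorem~\ref{thm_pspace}, whether or not there is a honeycomb.

\begin{corollary}
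The word problem of a tame presentation is solvable in quadratic time.
\end{corollary}
\begin{proof}
To decide whether $u \equiv_0 v$, attempt to construct the standard derivation. It uses at most $|v|$ ladders. Each is found and applied in linear time, since by Lemma~\ref{lem_width} the words involved have linear length. In the same way, a bounded number of ladders suffices to divide by a piece in $M_0$, on either side, or to discover that this is impossible.

To decide whether $u \equiv v$, mark the live occurrences, which takes linear time, and compare the triples as in Lemma~\ref{lem_triples}. By Lemma~\ref{lem_moves}, each comparison requires a bounded number of divisions by pieces and tests for equality in $M_0$.
\end{proof}

\end{document}
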